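# Valid Inference for Treatment Effect in Survival Analysis under Rolling Cohort Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolling cohort matching is widely used to evaluate treatments that subjects start at different times. Each newly treated subject is paired with a subject who is still untreated. The pair is censored if that control starts treatment, and the control may then enter a new pair. The pairs are therefore dependent, although they are commonly analysed as if they were independent. We prove that, under a stability condition on the matching rule, the matched-pair confidence interval is valid for the effect in the matched sample. It is not valid for the population effect, and its limiting coverage can be arbitrarily close to zero. For exact matching on baseline strata, we establish asymptotic normality and construct a calibrated interval for the population effect. The same formula applies to a few large strata, to arbitrarily many small strata, and to mixtures of the two. It has no tuning parameter and is asymptotically exact when all strata are large. We also show that a large stratum runs out of controls when its cumulative treatment hazard reaches one, and we obtain the resulting variance explicitly.

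## 1. Introduction

When a treatment is started at different times, untreated subjects have no natural time origin. Risk-set matching supplies one by pairing each subject, at the start of treatment, with a similar subject who is untreated at that moment (Li et al., 2001; Lu, 2005). Ohneberg et al. (2019) discuss the related exposure density sampling, and Thomas et al. (2020) review this family of designs.

The version known as rolling cohort matching is common in target trial emulation. For example, Dagan et al. (2021) matched 596,618 vaccinated persons to unvaccinated controls and compared Kaplan–Meier curves. Wu et al. (2025) describe the design and discuss its estimand. A subject may be a control in one pair and the treated member of a later pair, so the pairs form chains. Controls are also drawn without replacement from a pool that can run out.

Existing theory does not cover these features. Li et al. (2014) estimate survival functions after time-dependent matching, but note that their variance estimators ignore the randomness of the matching. Abadie and Imbens (2012) and Abadie and Spiess (2022) treat matching without replacement with fixed treated and control groups. Glazer and Pimentel (2023) develop a block bootstrap for a different rolling enrollment design. In simulations of related designs, Karim (2026) found coverage of 77–82% for nominal 95% sandwich intervals and gave a heuristic explanation. That paper also mentions companion work on influence functions, which we have not seen. To our knowledge, no limit theorem or valid variance estimator is available for matching without replacement with re-entry.

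This article provides both, and makes three contributions. First, for general matching rules, we identify an estimand for which the usual interval is valid. Second, for exact matching, we construct an interval that is valid for the population effect, with no smoothness or positivity assumptions within small strata. Third, for large strata, we compute the asymptotic variance and determine how far the usual interval can fail.

We borrow three ideas. Ye and Shao (2020) linearize a survival statistic, separate a conditionally centred part from a part governed by the design, and then calibrate the variance. Abadie and Imbens (2012) represent matching estimators as martingales. Efron and Stein (1981) show that the jackknife is conservative. The new ingredient is an exact description of the matching, given the cohort, by a Markov chain in which one subject has bounded influence on the average over matchings.

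Section 2 describes the design and the estimands. Section 3 gives the asymptotic results and the calibrated interval. Section 4 contains numerical examples, and Section 5 concludes. Proofs are in the Appendix.

## 2. Design and Estimation

### 2.1. Design

A cohort of $n$ subjects is observed over calendar time $[0,\tau]$. Let $W_i$ be the history of subject $i$, and $W_i^t$ the history up to time $t$. The design produces $K\le n$ pairs in order of entry. Pair $k$ has treated member $i_k$ and control $j_k$. We require two properties.

**(D1)** A pair formed at time $t$ consists of a subject who starts treatment at $t$ and a subject who has not started by $t$. Nobody takes the same role twice.

**(D2)** The pairs formed up to time $t$, and their order, are determined by $W_1^t,\dots,W_n^t$ and by independent random numbers.

These properties allow time-varying covariates, calipers and late eligibility.

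The main example is **exact matching**. Each subject has a baseline stratum $Z_i$ in a countable set, with $p_z=\Pr(Z_i=z)$. The subject is eligible from time 0 until the exit time $T_i$, which is the first of treatment, event and censoring. Let $I_i=1$ if the exit is due to treatment, and $I_i=0$ otherwise. If there is no exit by $\tau$, put $T_i=\infty$ and $I_i=0$.

A subject with $I_i=1$ requests a control at time $T_i$. The control is drawn uniformly from the *pool* of subjects $j$ in the same stratum who have $T_j>T_i$ and have not yet been controls. If the pool is empty, subject $i$ is unmatched. Ties are ordered by independent uniform labels. In this design $W_i$ consists of the stratum, the label, and the treatment, event and censoring processes. Unmeasured heterogeneity is unrestricted.

### 2.2. Estimation

Pair $k$ yields a record $O_k=(X_{k0},\delta_{k0},X_{k1},\delta_{k1})$. Here $X_{ka}$ is the follow-up time since entry and $\delta_{ka}$ is the event indicator, with $a=1$ for the treated member and $a=0$ for the control. Both members are censored when the control starts treatment. Thus $O_k$ is a function of $W_{i_k}$ and of the control's history up to its own treatment time.

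Fix a horizon $L$. For a finite measure $P$ on records, write $Pg=\int g\,dP$ and define
$$y_a(u)=P(X_a\ge u),\qquad F_a(u)=P(X_a\le u,\ \delta_a=1),\qquad \Lambda_a(P)=\int_{[0,L]}\frac{dF_a}{y_a}.$$
The treatment effect is $\theta(P)=\varphi\{\Lambda_0(P),\Lambda_1(P)\}$. For instance, $\varphi=e^{-\Lambda_0}-e^{-\Lambda_1}$ gives the risk difference, and the risk ratio is obtained similarly. The estimator is $\hat\theta=\theta(\hat P)$, where $\hat P$ puts mass $1/n$ on each $O_k$.

Let $V_k$ denote the *entry data* of pair $k$, namely the two histories up to entry. Let $Q(V_k)$ be the law of the record when the two histories are continued independently from their conditional laws. Put
$$P_S=n^{-1}\sum_kQ(V_k),\qquad P_n=E\hat P.$$
We call $\theta_S=\theta(P_S)$ the *matched-sample effect* and $\theta_n=\theta(P_n)$ the *population effect*. Their causal interpretation requires further assumptions, which play no role here.

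We use the following conditions.

**(C1)** The $W_i$ are i.i.d. Their law may depend on $n$.

**(C2)** Under $P_n$, both $y_a(L)$ are bounded away from zero. The function $\varphi$ is continuously differentiable near the closure of the sequence $\{\Lambda_0(P_n),\Lambda_1(P_n)\}$.

**(C3)** (Stability.) For every deterministic sequence of Euclidean-valued functions $g_n$, of any dimensions, with $\|g_n\|\le1$,
$$E\Big\|\sum_kg_n(V_k)-E\sum_kg_n(V_k)\Big\|^2=O(n).$$

Lemma 2 shows that exact matching satisfies (C3) for every stratification.

The influence function of $\theta$ at $P_n$ is
$$h(O)=\sum_{a=0}^1\frac{\partial\varphi}{\partial\Lambda_a}\left\{\frac{\delta_a1(X_a\le L)}{y_a(X_a)}-\int_{[0,X_a\wedge L]}\frac{dF_a}{y_a^2}\right\}.\tag{1}$$
It is uniformly bounded and satisfies $P_nh=0$. Let $\hat h$ be (1) evaluated at $\hat P$. The matched-pair variance estimator is
$$\hat\sigma_P^2=n^{-1}\sum_k\hat h(O_k)^2 .$$
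To first order, this is also the variance produced by resampling pairs (Appendix A.2).

An interval $\hat\theta\pm z_{\alpha/2}\hat\sigma/\sqrt n$ is *valid* for an estimand if the lower limit of its coverage is at least $1-\alpha$. It is *exact* if its coverage tends to $1-\alpha$.

The results also apply to Kaplan–Meier estimators. With untied event times, these differ from $\exp\{-\Lambda_a(\hat P)\}$ by $O_p(n^{-1})$. With follow-up on a fixed finite grid, they are smooth functions of finitely many averages. In that case the estimands and $h$ are defined from the product-limit functional, and Taylor's theorem replaces Lemma 1.

## 3. Theorems and Methods

### 3.1. Asymptotics of the matched-pair interval

Let $m(V)=Q(V)h$. Linearization gives
$$\hat\theta-\theta_n=n^{-1}\sum_k\{h(O_k)-m(V_k)\}+n^{-1}\sum_km(V_k)+o_p(n^{-1/2}).\tag{2}$$
The first sum is a martingale in the order of entry. The reason is that a control's record stops before any of its experience under treatment. The second sum reflects who is matched and when, and it accounts for $\theta_S-\theta_n$. Define
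$$v_n=n^{-1}E\sum_kQ(V_k)\{h-m(V_k)\}^2,\qquad b_n=n^{-1}E\sum_km(V_k)^2 .$$

**Theorem 1.** *Assume (D1), (D2), (C1)–(C3) and $\liminf v_n>0$. Then*
$$\sqrt n(\hat\theta-\theta_S)/\sqrt{v_n}\xrightarrow{D}N(0,1),\qquad \hat\sigma_P^2=v_n+b_n+o_p(1).$$
*Hence the matched-pair interval is valid for $\theta_S$. If $m\equiv0$, it is exact for both $\theta_S$ and $\theta_n$.*

Suppose that the two arms have the same law under every $Q(V)$, and that $\varphi$ is constant on the diagonal. Then $m\equiv0$. The usual test of this null hypothesis therefore has the correct level despite re-entry. When the effect varies with stratum or calendar time, however, the second sum in (2) matters.

### 3.2. Constructing a calibrated interval

From now on we consider exact matching. We regard a function of the record as a function $g(w,w')$ of the treated and control histories. Put $H(g)=\sum_kg(W_{i_k},W_{j_k})$. An asterisk denotes probability over the matching, given the cohort.

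Let $R_i$ be the number of subjects $j$ with $Z_j=Z_i$ and $T_j>T_i$. Let $q_i$ be the conditional probability that $i$ is matched as a treated subject. All $R_i$ candidates are equally likely to become its control, so
$$\bar H(g)=E^*H(g)=\sum_iq_i\hat f_i,\qquad \hat f_i=R_i^{-1}\sum_{j:\,Z_j=Z_i,\ T_j>T_i}g(W_i,W_j).\tag{3}$$
Empty averages are zero. Let $\bar H^{(-i)}$ be (3) computed without subject $i$, and put $\Delta_i=\bar H-\bar H^{(-i)}$.

The variance of $H$ is $\operatorname{var}\bar H+E\operatorname{var}^*H$. We estimate the first term by the jackknife and compute the second from the design:
$$\hat\sigma_C^2=n^{-1}\Big\{\sum_{i=1}^n\Delta_i(\hat h)^2+\operatorname{var}^*H(\hat h)\Big\}.\tag{4}$$
The function $\hat h$ is held fixed in both terms. The $q_i$ follow from the one-dimensional recursion in Appendix A.3. The term $\operatorname{var}^*H(\hat h)$ may be replaced by the sample variance over $B$ fresh matchings, for any $B\to\infty$.

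Only strata of non-vanishing probability need regularity conditions. Define
$$r_z(t)=\Pr(T>t\mid Z=z),\qquad A_z(t)=\int_0^t\frac{\Pr(T\in ds,\ I=1\mid Z=z)}{r_z(s)}.$$
Thus $A_z$ is the cumulative treatment hazard. Under exact matching, $m$ is a function $m_n(z,s)$ of the stratum and the entry time.

**(C4)** There is a fixed, finite and possibly empty set $\mathcal L$ of *large* strata such that $\max_{z\notin\mathcal L}p_z\to0$. For each $z\in\mathcal L$, $p_z$ has a positive limit and the conditional law of $W$ does not depend on $n$. The function $r_z$ is continuous, with $r_z(0)=1$ and $r_z(\tau)>0$. One of the following holds.

- (i) $A_z(\tau)<1$. We then put $t_z=\tau$.
- (ii) The equation $A_z(t)=1$ has a unique solution $t_z$, with $t_z<\tau$, and $m_n(z,s_n)-m_n(z,t_z)\to0$ whenever $s_n\to t_z$.

In case (ii) we call the stratum *exhausted*. Strata outside $\mathcal L$ are called *small*. They may contain one subject or $o(n)$ subjects, and may have tied times.

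**Theorem 2.** *Under exact matching, assume (C1), (C2) and (C4). Let $\sigma_n^2=n^{-1}\operatorname{var}H(h)$, and suppose that $\liminf\sigma_n^2>0$. Then*
$$\sqrt n(\hat\theta-\theta_n)/\sigma_n\xrightarrow{D}N(0,1),\qquad\hat\sigma_C^2=\sigma_n^2+e_n+o_p(1),$$
*where $e_n\ge0$ is deterministic and bounded. If $\Pr(Z\notin\mathcal L)\to0$, then $e_n\to0$. Hence the calibrated interval is valid for $\theta_n$, and it is exact when the small strata have vanishing total probability.*

The user does not need to know which strata are large or which are exhausted.

### 3.3. Asymptotic variance with large strata

Fix a large stratum, drop the index $z$ from $r_z$ and $A_z$, and let $\mathsf P$ be the law of $W$ in the stratum. The histories $w$ and $w'$ have exit data $(T,I)$ and $(T',I')$. For a bounded $g$, define
$$\bar g(w,t)=E\{g(w,W')\mid T'>t\},\qquad f(w)=\bar g(w,T),\qquad m(s)=E\{f(W)\mid T=s,\ I=1\},$$
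$$F(w)=I\,1(T\le t_z)f(w),\qquad b(w,w')=g(w,w')-\bar g(w,T'),\qquad \lambda_{w'}(dw)=\frac{I\,1(T<T'\wedge t_z)}{r(T)}\,\mathsf P(dw).$$
Put $\kappa=r(t_z)m(t_z)$ if the stratum is exhausted, and $\kappa=0$ otherwise. With $\pi=1-A(T'\wedge t_z)$, let
$$\psi(w')=F(w')+\int\{g(w,w')-f(w)\}\,\lambda_{w'}(dw)+\kappa\left\{\int_0^{T'\wedge t_z}\frac{dA}{r}-\frac{I'1(T'\le t_z)}{r(T')}\right\},\tag{5}$$
$$\gamma(w')=1(T'\le\tau)\left[\int b^2\,d\lambda_{w'}+\frac{\pi\kappa^2}{r(T')^2}-\left\{\int b\,d\lambda_{w'}-\frac{\pi\kappa}{r(T')}\right\}^2\right].\tag{6}$$
The three terms of $\psi$ describe a subject's role as a treated member, its role as a control, and its effect on the supply of controls. The function $\gamma$ describes the randomness of the matching.

**Theorem 3.** *In addition to the assumptions of Theorem 2, suppose that all strata are large. Then $P_n$ converges in total variation to the measure $P$ given by $Pg=EF(W)$, where $F$ is formed from $g$. Moreover,*
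$$\hat\sigma_P^2\xrightarrow{P}\sigma_P^2=Ph^2,\qquad\sigma_n^2\to\sigma^2=E\psi(W)^2+E\gamma(W).$$
*Here $h$ is (1) at $P$, the functions $\psi$ and $\gamma$ are formed from $g=h$, and expectations use the limiting stratum probabilities.*

Thus, in the limit, exactly those subjects are matched who start treatment before the cumulative treatment hazard reaches one. If treatment is the only cause of exit, the pool empties when a fraction $1-e^{-1}\approx63\%$ of the stratum has been treated.

**Corollary 1.** *Under the assumptions of Theorem 3, the matched-pair interval misses $\theta_n$ with limiting probability $2\Phi(-z_{\alpha/2}\sigma_P/\sigma)$.*

*(a) If $a=\max_zA_z(\tau)<1$, then*
$$\sigma^2=\sigma_P^2+2P[\{h(w,w')-f(w)\}F(w')],\qquad |\sigma^2/\sigma_P^2-1|\le\sqrt a.\tag{7}$$
*In particular, a nominal 95% interval has limiting coverage above 83%. The correction term can have either sign.*

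*(b) If a stratum is exhausted, the limiting coverage can be arbitrarily close to zero, even with a single stratum.*

## 4. Numerical Examples

The examples below have one stratum and use the risk difference. All figures are calculated from Theorem 3, without simulation.

**Case 1 (exhaustion).** Let $\tau=2$ and $L<1/2$. Treatment starts at rate one, and there are no events before treatment. A subject treated at time $s$ has an event with probability $\beta(s)=\min(s,1)^c$. The event time is uniform on $(s,s+L)$.

Here $A(t)=t$ and $t_z=1$. The matched fraction is $p=1-e^{-1}$, and the limiting effect is $\theta=p^{-1}\int_0^1\beta(s)e^{-s}ds$. As $L\downarrow0$, pair censoring disappears, $h$ converges boundedly to $(\delta_1-\theta)/p$, and $\kappa\to(1-\theta)/(ep)$. In this limit $b=0$ and $\sigma_P^2=\theta(1-\theta)/p$.

The last bracket in (5) equals $-1$ if $T'\le1$, and $e-1$ otherwise. Since $EF=0$,
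$$E\psi^2=\sigma_P^2+(e-1)\kappa^2,\qquad E\gamma=\kappa^2\int_0^1t(1-t)e^t\,dt=(3-e)\kappa^2 .$$
Consequently
$$\lim_{L\downarrow0}\frac{\sigma^2}{\sigma_P^2}=1+\frac{2(1-\theta)}{e^2p\,\theta}.\tag{8}$$
This tends to infinity as $c\to\infty$. If instead $c$ is fixed and $\beta$ is multiplied by $\varepsilon$, the same calculation gives $1+O(\varepsilon)$. In this example, therefore, the failure is mild for rare outcomes.

**Case 2 (no exhaustion).** Let $\tau=9$ and $L=3$. Treatment is given in two waves, during $[0,1]$ and $[5,6]$, each with cumulative hazard $a_0=0.4$. Untreated subjects have events during $[2,3]$ and $[7,8]$, with conditional probabilities $\beta_1$ and $\beta_2$. Treated subjects have no events. Take $\theta$ to be the control risk minus the treated risk.

The masses of pairs that are uncensored at the end of their wave are $n_1=a_0e^{-a_0}$ and $n_2=a_0e^{-2a_0}(1-\beta_1)$. Thus $\theta=(n_1\beta_1+n_2\beta_2)/(n_1+n_2)$. We have $h=(\delta_0-\theta)/(n_1+n_2)$ for these pairs, and $h=0$ for the others. With $d_j=\beta_j-\theta$, direct integration in (7) gives
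$$\frac{\sigma^2}{\sigma_P^2}=1+\frac{2\left[a_0\theta n_1d_1+n_1d_1^2\,\dfrac{a_0-1+e^{-a_0}}{a_0}-n_2d_2^2\,\dfrac{1-(1+a_0)e^{-a_0}}{a_0}\right]}{(n_1+n_2)\,\theta(1-\theta)}.$$

The table gives the limiting non-coverage of nominal 95% intervals for the population effect. The entries for Case 1 are limits as $L\downarrow0$.

| Setting | $\sigma^2/\sigma_P^2$ | Matched-pair | Calibrated |
|---|---|---|---|
| Case 1, $c=1$ | 1.60 | 12.1% | 5% |
| Case 1, $c=2$ | 2.26 | 19.2% | 5% |
| Case 1, $c=4$ | 3.65 | 30.5% | 5% |
| Case 1, $c=10$ | 8.00 | 48.8% | 5% |
| Case 2, $(\beta_1,\beta_2)=(0.5,0)$ | 1.09 | 6.1% | 5% |
| Case 2, $(\beta_1,\beta_2)=(0,0.5)$ | 0.86 | 3.5% | 5% |

## 5. Conclusions

Our findings are as follows.

1. Under a stable matching rule, matched-pair inference is valid for the matched-sample effect and for testing the absence of an effect.
2. For the population effect it can err in either direction. With large strata, the error is bounded if controls remain available and can be severe if they run out.
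3. Under exact matching, the calibrated variance (4) gives valid intervals for both coarse and fine stratifications. We recommend it when the population effect is of interest.

| Interval | Estimand | All strata large | Some or all strata small |
|---|---|---|---|
| Matched-pair | $\theta_S$ | valid | valid |
| Matched-pair | $\theta_n$ | may undercover | not guaranteed |
| Calibrated | $\theta_n$ | exact | valid |

The population results concern exact matching on baseline strata. We have not established them for matching on time-varying covariates, for large strata with tied exit times, or for a large stratum with $A_z(\tau)=1$.

## Appendix: Proofs

We use three standard results.

- *Martingale central limit theorem.* Suppose the increments of a martingale array are bounded by constants tending to zero, and the sum of their conditional variances tends in probability to a constant $s^2$. Then the terminal value tends in law to $N(0,s^2)$ (Hall and Heyde, 1980, Corollary 3.1). Conditional versions and varying variances are handled by taking subsequences.
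- *Efron–Stein inequality.* For a function $G$ of independent variables, $\operatorname{var}G\le\sum_iE(G-G_i)^2$ whenever $G_i$ does not depend on the $i$th variable (Boucheron et al., 2013, Theorem 3.1).
- *Maximal correlation.* For i.i.d. pairs of random variables, the maximal correlation between the two sequences equals that within one pair (Witsenhausen, 1975).

### A.1. Linearization

**Lemma 1.** *Assume (C2). Let $\tilde P$ be random measures of mass at most one. Suppose that $\|(\tilde P-P_n)g_n\|=O_p(n^{-1/2})$ for every deterministic sequence of Euclidean-valued functions with $\|g_n\|\le1$. Then*
$$\theta(\tilde P)-\theta(P_n)=(\tilde P-P_n)h+o_p(n^{-1/2}).$$
*Moreover, (1) evaluated at $\tilde P$ differs from $h$ by $o_p(1)$ uniformly.*

*Proof.* Fix an arm and drop its index. Given $d\ge1$, cut $[0,L]$ into $O(d)$ cells. Each cell is either a single point or an interval with $P_n(X\in\text{cell})\le1/d$. Let $\mu_c$ and $\tilde\mu_c$ be the masses of cell $c$ under the two measures, and let $\eta_c$ be $\tilde y-y$ at a fixed point of the cell. The hypothesis gives
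$$\sum_c\eta_c^2=O_p(d/n),\qquad\sum_c(\tilde\mu_c-\mu_c)^2=O_p(1/n).$$
On an interval cell, $\tilde y-y$ oscillates by at most $\mu_c+\tilde\mu_c$. Taking $d=n^{1/3}$ gives $\sup|\tilde y-y|=O_p(n^{-1/3})$. The same argument applies to $\tilde F-F$. Integration by parts in (1) now proves the last assertion.

Next,
$$\Lambda(\tilde P)-\Lambda(P_n)=\int\frac{d(\tilde F-F)}y-\int\frac{\tilde y-y}{y^2}\,dF-\int\frac{\tilde y-y}{y^2}\,d(\tilde F-F)+\int\frac{(\tilde y-y)^2}{y^2\tilde y}\,d\tilde F.$$
The first two terms form the linear part, and the fourth is $O_p(n^{-2/3})$.

For the third term take $d=n^{2/3}$ and put $\nu_c=\int_cy^{-2}d(\tilde F-F)$. The hypothesis gives $\sum\nu_c^2=O_p(1/n)$. The term is therefore bounded by
$$\Big(\sum\eta_c^2\sum\nu_c^2\Big)^{1/2}+C\sum_{\text{intervals}}(\mu_c+\tilde\mu_c)^2=O_p(d^{1/2}/n+1/d)=O_p(n^{-2/3}).$$
A Taylor expansion of $\varphi$ completes the proof. ∎

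### A.2. Proof of Theorem 1

Let $\mathcal H_k$ be generated by $(i_l,j_l,V_l)$ for $l\le k$ and by $O_l$ for $l<k$, with dummy values when a pair does not exist. We claim that, given $\mathcal H_k$, the record $O_k$ has law $Q(V_k)$.

Fix $i\ne j$, and let $S_i$ be the treatment time of subject $i$. Let $\mathcal A$ be generated by the random numbers, the full histories of all other subjects, and $W_i^{S_i}$ and $W_j^{S_i}$. By (D2), the event $\{i_k=i,\ j_k=j\}$ belongs to $\mathcal A$. On this event, (D1) shows that $j$ is in no earlier pair. Subject $i$ can have appeared only as a control, and that record uses only $W_i^{S_i}$. So all generators of $\mathcal H_k$ are $\mathcal A$-measurable on the event.

Given $\mathcal A$, independence of the subjects implies that $W_i$ and $W_j$ continue independently from their conditional laws. Summing over $(i,j)$ proves the claim.

For bounded $g$, the variables $g(O_k)-Q(V_k)g$ are therefore bounded martingale differences. In particular, $EP_S=P_n$. Together with (C3), this shows that $P_S$ and $\hat P$ both satisfy the hypothesis of Lemma 1. Hence (2) holds, and
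$$\sqrt n(\hat\theta-\theta_S)=n^{-1/2}\sum_k\{h(O_k)-m(V_k)\}+o_p(1).$$
By (C3), the sum of the conditional variances of the normalized terms is $v_n+o_p(1)$. The martingale central limit theorem gives the normal limit. Also,
$$\hat\sigma_P^2=\hat Ph^2+o_p(1)=P_nh^2+o_p(1)=v_n+b_n+o_p(1).$$
If $m\equiv0$, then $b_n=0$ and $\theta_S-\theta_n=o_p(n^{-1/2})$. ∎

Given the data, the measure obtained by resampling $K$ pairs satisfies the hypothesis of Lemma 1 around $\hat P$. Since $\hat P\hat h=0$, Lindeberg's theorem shows that the bootstrap law is asymptotically normal with variance $\hat\sigma_P^2/n$.

### A.3. The matching as a Markov chain

Condition on the cohort, and consider a stratum of $N$ subjects. Order its exits in time, with the subjects having $T=\infty$ last. Place each request after all exits that occur at the same time.

When $R$ subjects remain, keep $R$ *slots*. A slot is either *free* or *open for* $i$. The latter means that $i$ has been matched to a control who has not yet exited. Initially all $N$ slots are free. There are two moves.

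- At an **exit**, the subject removes a uniformly chosen slot. If that slot was open for $i$, the subject is the control of $i$.
- At the **request** of $i$, one free slot becomes open for $i$, provided that a free slot exists.

This chain generates the same random pairs as the design. Indeed, given the completed pairs and the open slots, the controls of the open pairs form a uniform injection into the remaining subjects. Both moves preserve this property.

The number $u$ of free slots is the pool size, and is itself a Markov chain. It decreases by one with probability $u/R$ at an exit. It decreases by one at a request if $u>0$. This recursion yields the $q_i$.

We repeatedly couple two chains that have $u+1$ and $u$ free slots, and say that the larger chain has a *spare*. At each exit, draw one uniform number from $\{1,\dots,R\}$. A chain loses a free slot if this number is at most its number of free slots.

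The chains merge in one of two ways. The spare may be *hit* at an exit, which has conditional probability $1/R$ whatever the state. Or it may be *used* by a request that only the larger chain can serve. Let $J$ be the subject making that request, with $J=\infty$ if there is none. The sets of subjects subsequently matched as treated differ only by $J$. If $J<\infty$, then $J$ takes the last free slot of the larger chain.

**Lemma 2.** *Under exact matching, let $g$ be Euclidean-valued with $\|g\|\le1$.*

*(a) For every subject $x$, $\|\Delta_x\|\le5$.*

*(b) Given the cohort, $H-\bar H$ is the terminal value of a martingale with one increment per subject. Each increment has norm at most 4 and conditional second moment at most 4.*

*(c) Under (C1), $E\|H-EH\|^2\le29n$.*

*Proof.* (a) Within the stratum of $x$, (3) gives
$$\Delta_x=q_x\hat f_x+\sum_{i:T_i<T_x}\frac{q_i}{R_i}\{g(W_i,W_x)-\hat f_i^{(-x)}\}+\sum_{i\ne x}\{q_i-q_i^{(-x)}\}\hat f_i^{(-x)}.\tag{A1}$$
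The sum of $q_i/R_i$ over $T_i<T_x$ is the probability that $x$ is chosen as a control. So the first two terms have total norm at most 3.

For the third term, introduce the cohort $\mathcal C^\circ$ in which $x$ is present but makes no request. Compare it first with the cohort without $x$. Represent the other subjects by slots and track $x$ separately. The two chains agree until a request picks $x$, which request $i$ does with probability $q_i/R_i$ for $T_i<T_x$. At that moment $\mathcal C^\circ$ gains a spare. If no other control was available, $i$ itself counts as the user of this spare. Call the user $J'$.

Next compare $\mathcal C^\circ$ with the full cohort. They agree until the request of $x$. If that request is served, $\mathcal C^\circ$ gains a spare, whose user we call $J''$. Thus, for $i\ne x$,
$$q_i-q_i^{(-x)}=\Pr{}^*(J'=i)-\Pr{}^*(J''=i).\tag{A2}$$
The third term in (A1) therefore has norm at most 2.

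(b) Consider the exit of $x$, with $u$ free slots just before it. Let $\hat g(i,x)$ be the average of $g(W_i,W_j)$ over the subjects $j$ remaining after this exit. Let $\mathcal V_x(u')$ be the expected sum of $\hat f_i$ over the requests served later, when $u'$ free slots remain.

After the exit, the conditional mean of the stratum's contribution to $H$ has three parts. These are the sum over completed pairs, the sum of $\hat g(i,x)$ over open slots, and $\mathcal V_x(u')$. If $u=R$, the move is deterministic. Otherwise the martingale increment is the centred value, at a uniformly chosen slot, of
$$\xi=\begin{cases}g(W_i,W_x)-\hat g(i,x),&\text{for a slot open for }i,\\ -\{\mathcal V_x(u)-\mathcal V_x(u-1)\},&\text{for a free slot.}\end{cases}\tag{A3}$$
By the coupling, $\mathcal V_x(u)-\mathcal V_x(u-1)$ is the conditional mean of $\hat f_J1(J<\infty)$. Hence $\|\xi\|\le2$. Request moves are deterministic. Concatenating the strata proves (b).

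(c) Apply the Efron–Stein inequality to each coordinate of $\bar H$, using (a). Then add the conditional variance bound from (b). ∎

Part (b) also gives $E^*\|H-\bar H\|^4=O(n^2)$. This justifies the Monte Carlo evaluation of (4).

### A.4. A large stratum

**Lemma 3.** *Take $N\to\infty$ i.i.d. subjects from a large stratum. Let $g=g_N$ be uniformly bounded real functions of the record, and let $\Omega$ be the predictable variation of the martingale in Lemma 2(b). Then $\bar H/N-EF\to0$ in probability. If the stratum is exhausted, suppose also that the functions $m$ formed from $g_N$ satisfy the continuity condition in (C4)(ii). Then, in probability,*
$$\Delta_1-\psi(W_1)\to0,\qquad \Omega/N-E\gamma\to0.$$

*Proof.* All these quantities are bounded, so convergence in probability implies convergence of moments. Throughout $[0,\tau]$, the number of remaining subjects is $N\{r(t)+o_p(1)\}$. Hoeffding's inequality and a union bound give
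$$\max_{i,x:\ T_i\le T_x\le\tau}|\hat g(i,x)-\bar g(W_i,T_x)|=o_p(1).\tag{A4}$$
The case $i=x$ shows that $\hat f_i-f(W_i)$ is uniformly small.

*Step 1: the pool.* At an exit, the ratio $\Pi=u/R$ has conditional mean change zero and conditional variance $\Pi(1-\Pi)/(R-1)^2$. A served request lowers it by $1/R_i$. Thus
$$\Pi(t)=1-\sum_{i\text{ matched},\ T_i\le t}R_i^{-1}+M(t),\tag{A5}$$
where $M$ is a martingale given the cohort and $\sup_{t\le\tau}|M(t)|=O_p(N^{-1/2})$.

Let $\zeta$ be the time at which the pool empties. All earlier requests are served and no later one is. The Nelson–Aalen sum $\sum_{T_i\le t}I_i/R_i$ converges uniformly to $A(t)$. Therefore, uniformly on $[0,\tau]$,
$$\Pi(t)=1-A(t\wedge\zeta)+o_p(1).$$
In case (i) of (C4), this forces $\Pr(\zeta\le\tau)\to0$. In case (ii), it forces $\zeta\to t_z$ in probability. In both cases,
$$N^{-1}\sum_i|q_i-I_i1(T_i\le t_z)|=o_p(1).\tag{A6}$$
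With (A4), this proves the first assertion.

These conclusions are unaffected by deleting one subject or one request. They also hold for a chain started at a time $s<t_z$ from $\Pi(s)=1-A(s)+o_p(1)$.

*Step 2: the value of a spare.* Condition on $W_1$. Three spares occur: those with users $J'$ and $J''$ for $x=1$, and the one in (A3) for $x=1$. Let $\mathcal G$ be the cohort in the first two cases, and put $s=0$. In the third case let $\mathcal G$ also contain the chain before the exit of subject 1, and put $s=T_1$, assuming $T_1<t_z$. Write $J$ for the user, and let $\zeta$, $\Pi$ and $M$ refer to the larger chain.

If the stratum is not exhausted, then $\Pr(J<\infty)\le\Pr(\zeta\le\tau)\to0$. Suppose therefore that it is exhausted.

A spare is used exactly when it escapes being hit up to time $\zeta$, provided $\zeta\le\tau$. The hits can be generated independently, with probabilities $1/R$, and continued after the chains merge. The product of the factors $1-1/R$ telescopes. Since $\zeta\to t_z$, a spare created at time $t<t_z$ is used with probability $r(t_z)/r(t)+o_p(1)$.

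We next show that the weights $\omega_i=\Pr(J=i\mid\mathcal G)$ satisfy $\max_i\omega_i\to0$ in probability. Given $\mathcal G$, the martingale $\sqrt N\{M(t)-M(s)\}$ has increments of order $N^{-1/2}$. By Step 1, its predictable variation up to $\zeta\wedge\tau$ converges to
$$\int_s^{t_z}A(1-A)\,\frac{-dr}{r^2}.$$
This is positive, because $A(s)<1=A(t_z)$ and $-dr\ge r\,dA$. The stopped martingale therefore has a conditionally normal, nondegenerate limit.

If $J=i$, the pool empties at request $i$. By (A5), $M(\zeta)-M(s)$ then takes a single value determined by $i$ and $\mathcal G$. Since the limit law has no atoms, $\max_i\omega_i\to0$ in probability.

The $\omega_i$ depend only on the exit data $(T_j,I_j)$, the labels and the random slot choices. Given these, the residuals $f(W_i)-m(T_i)$ of the treated subjects $i\ne1$ are independent, centred and bounded. Their $\omega$-weighted sum has second moment at most $C\,E\max_i\omega_i\to0$.

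Also, $T_J=\zeta\to t_z$ on $\{J<\infty\}$. Using (A4) and the continuity condition, we obtain
$$\sum_i\omega_i\hat f_i=m(t_z)\Pr(J<\infty\mid\mathcal G)+o_p(1).\tag{A7}$$
The same holds with $\hat f_i^{(-1)}$ in place of $\hat f_i$. Thus, whether or not the stratum is exhausted, a spare created at time $t<t_z$ has limiting value $\kappa/r(t)$.

*Step 3: the jackknife.* By (A4), (A6) and the law of large numbers, the first two terms of (A1) approach the first two terms of (5).

The spare with user $J'$ is created at request $i$ with probability $q_i/R_i$. These weights converge to $dA$ on $[0,T_1\wedge t_z]$. The spare with user $J''$ is created at $T_1$ with probability $I_11(T_1\le t_z)+o_p(1)$. By (A2) and Step 2, the third term of (A1) approaches the third term of (5).

*Step 4: the predictable variation.* Consider the variance of $\xi$ over the slots at the exit of subject 1, when $T_1\le\tau$. By Step 1, the fraction of free slots tends to $1-A(T_1\wedge t_z)$. By Step 2, their value approaches $-\kappa/r(T_1)$ whenever this limiting fraction is positive.

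For the open slots, (A4) lets us replace $\xi$ by $b(W_i,W_1)$. For $l=1,2$, the sum $\sum_{i\text{ open}}b(W_i,W_1)^l$ is, given the cohort, a sum over pairs of a bounded array. The proof of Lemma 2(b) applies to any such array, so this sum has conditional variance $O(N)$. Its conditional mean, divided by the number of slots, is
$$\sum_{T_i<T_1}\frac{q_i}{R_i}\,b(W_i,W_1)^l=\int b(w,W_1)^l\,\lambda_{W_1}(dw)+o_p(1).$$
The variance over the slots is therefore $\gamma(W_1)+o_p(1)$.

If $T_1=\infty$, all remaining subjects give identical records and no requests remain, so this variance is zero. Exchangeability and the law of large numbers now give $\Omega/N-E\gamma\to0$. ∎

The second term of (5) has mean zero. The two terms in its last bracket both have mean $A(t_z)$. Hence $E\psi=EF$.

### A.5. Proof of Theorem 2

Lemmas 1 and 2(c) give $\sqrt n(\hat\theta-\theta_n)=n^{-1/2}H+o_p(1)$, where $H=H(h)$ and $EH=0$. Put $\bar p=\max_{z\notin\mathcal L}p_z$.

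We first bound the dependence between small strata. Suppose that $U_z$ depends only on the identities, histories and random numbers of the members of stratum $z$. When $\bar p\le1/2$,
$$\operatorname{var}\sum_{z\notin\mathcal L}U_z\le3\sum_{z\notin\mathcal L}\operatorname{var}U_z.\tag{A8}$$
To see this, take functions $G$ and $G'$ of one subject that vanish outside distinct strata $z$ and $z'$. Their covariance is $-EG\,EG'$, and $(EG)^2\le p_z(1-p_z)^{-1}\operatorname{var}G$. Their absolute correlation is thus at most $2\sqrt{p_zp_{z'}}$. By Witsenhausen's theorem, the same bound holds for $U_z$ and $U_{z'}$. The Cauchy–Schwarz inequality gives (A8).

Let $N_z$ be the size of stratum $z$. If $|U_z|\le CN_z$, then (A8) is at most a constant times $n+n^2\bar p$, which is $o(n^2)$.

*The conditional mean.* Write $\bar H=\bar H_{\rm large}+\bar H_{\rm small}$, and set $\psi=0$ on small strata. Lemma 3 and the Efron–Stein inequality give
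$$\operatorname{var}\Big\{\bar H_{\rm large}-\sum_i\psi(W_i)\Big\}=o(n).\tag{A9}$$
It suffices to study $Y=\bar H_{\rm small}+\sum_i\psi(W_i)$.

Reveal the subjects one at a time. The $i$th martingale difference of $Y$ is $\chi_i(W_i)$ minus its conditional mean. Here $\chi_i(w)=\psi(w)$ on large strata. On small strata,
$$\chi_i(w)=E(\Delta_i\mid W_1,\dots,W_{i-1},\ W_i=w).$$
The $\chi_i$ are uniformly bounded by Lemma 2(a).

For $w$ in a small stratum, $\chi_i(w)$ depends on the past only through the earlier members of that stratum. So each of the first two conditional moments of $\chi_i(W_i)$ is a constant plus a sum $\sum U_z$ with $|U_z|\le Cp_z$. By (A8), these moments have variance $O(\bar p)$, uniformly in $i$.

The sum of the conditional variances is therefore $\operatorname{var}Y+o_p(n)$. By the martingale central limit theorem and (A9), $n^{-1/2}\bar H$ is asymptotically normal with mean zero and variance $n^{-1}\operatorname{var}\bar H$.

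*The matching.* The predictable variation of $H-\bar H$ is $\sum_z\Omega_z$, with $0\le\Omega_z\le CN_z$. Apply (A8) to the small strata and Lemma 3 to the large strata. This gives
$$n^{-1}\sum_z\Omega_z-s_n^2\to0\ \text{ in }L^1,\qquad s_n^2=n^{-1}E\operatorname{var}^*H.$$
Consequently $n^{-1}\operatorname{var}^*H=s_n^2+o_p(1)$, and the conditional martingale central limit theorem applies. For each real $t$,
$$Ee^{\mathrm itH/\sqrt n}=E\big[e^{\mathrm it\bar H/\sqrt n}E^*e^{\mathrm it(H-\bar H)/\sqrt n}\big]=\exp\{-t^2(n^{-1}\operatorname{var}\bar H+s_n^2)/2\}+o(1).$$
Since $n^{-1}\operatorname{var}\bar H+s_n^2=\sigma_n^2$, the normal limit follows.

*The variance estimator.* Regard the square root of (4) as a function of $g$. It is a seminorm, and by Lemma 2 it is at most $\sqrt{29}\sup|g|$. By Lemma 1 we may therefore replace $\hat h$ by $h$.

Again by (A8) and Lemma 3, $n^{-1}\sum_i\Delta_i^2=E\Delta_1^2+o_p(1)$. Thus $\hat\sigma_C^2=\sigma_n^2+e_n+o_p(1)$, where
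$$e_n=E\Delta_1^2-n^{-1}\operatorname{var}\bar H .$$
This is bounded by Lemma 2(a) and nonnegative by the Efron–Stein inequality.

Finally, suppose that $\Pr(Z\notin\mathcal L)\to0$. Then $E\Delta_1^2=E\psi^2+o(1)$ and $\operatorname{var}\bar H_{\rm small}=o(n)$. By (A9), $e_n=(E\psi)^2+o(1)$. Lemma 3 gives $E\psi=n^{-1}EH+o(1)=o(1)$, so $e_n\to0$. ∎

### A.6. Proofs of Theorem 3 and Corollary 1

The first assertion of Lemma 3 holds for every bounded sequence $g_n$. Hence $P_n\to P$ in total variation, and the influence functions at $P_n$ converge uniformly to the influence function at $P$. It follows that $\hat\sigma_P^2\to Ph^2$ in probability. Appendix A.5 gives $n^{-1}\operatorname{var}\bar H\to E\psi^2$ and $s_n^2\to E\gamma$. This proves Theorem 3, and with it the non-coverage formula.

For part (a) of the corollary, $\kappa=0$. We use the following identity within each stratum. If $G$ is bounded and constant on $\{T=\infty\}$, and $\bar G(t)=E(G\mid T>t)$, then
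$$\operatorname{var}(G\mid T>s)=E[\{G-\bar G(T)\}^21(T\le\tau)\mid T>s].$$
This is the isometry for the single-jump martingale $E(G\mid\text{history up to }t)$, with the whole history revealed at $T$; see Efron and Johnstone (1990).

Applying the identity to $h(w,\cdot)$ gives
$$E\Big\{1(T'\le\tau)\int b^2\,d\lambda_{W'}\Big\}=P(h-f)^2.$$
Now apply it to $G(w')=\int(h-f)\,d\lambda_{w'}$. This function has mean zero and satisfies $G-\bar G(T')=\int b\,d\lambda_{w'}$. Therefore
$$E\gamma=P(h-f)^2-EG^2,\qquad E\psi^2=EF^2+2P[(h-f)F(w')]+EG^2.$$
Since $Ph^2=EF^2+P(h-f)^2$, the identity in (7) follows.

The mass of $\lambda_{w'}$ is at most $a$, so $P\{F(w')^2\}\le a\,EF^2$. Hence
$$2\,\big|P[(h-f)F(w')]\big|\le2\sqrt a\,\{EF^2\cdot P(h-f)^2\}^{1/2}\le\sqrt a\,\sigma_P^2 .$$
The coverage bound follows from $2\Phi(-1.96/\sqrt2)<0.17$. Case 2 exhibits both signs of the correction. For part (b), take $c$ large and then $L$ small in (8). ∎

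## References

Abadie, A. and Imbens, G. W. (2012) A martingale representation for matching estimators. *J. Am. Statist. Ass.*, 107, 833–843.

Abadie, A. and Spiess, J. (2022) Robust post-matching inference. *J. Am. Statist. Ass.*, 117, 983–995.

Boucheron, S., Lugosi, G. and Massart, P. (2013) *Concentration Inequalities*. Oxford University Press.

Dagan, N., Barda, N., Kepten, E. et al. (2021) BNT162b2 mRNA Covid-19 vaccine in a nationwide mass vaccination setting. *New Engl. J. Med.*, 384, 1412–1423.

Efron, B. and Johnstone, I. M. (1990) Fisher's information in terms of the hazard rate. *Ann. Statist.*, 18, 38–62.

Efron, B. and Stein, C. (1981) The jackknife estimate of variance. *Ann. Statist.*, 9, 586–596.

Glazer, A. K. and Pimentel, S. D. (2023) Robust inference for matching under rolling enrollment. *J. Causal Inference*, 11, 20220055.

Hall, P. and Heyde, C. C. (1980) *Martingale Limit Theory and Its Application*. Academic Press.

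Karim, M. E. (2026) Best for which estimand? A known-truth benchmark of longitudinal-matching and target-trial-emulation methods for time-varying treatments. arXiv:2608.04414.

Li, Y., Schaubel, D. E. and He, K. (2014) Matching methods for obtaining survival functions to estimate the effect of a time-dependent treatment. *Statist. Biosci.*, 6, 105–126.

Li, Y. P., Propert, K. J. and Rosenbaum, P. R. (2001) Balanced risk set matching. *J. Am. Statist. Ass.*, 96, 870–882.

Lu, B. (2005) Propensity score matching with time-dependent covariates. *Biometrics*, 61, 721–728.

Ohneberg, K., Beyersmann, J. and Schumacher, M. (2019) Exposure density sampling: dynamic matching with respect to a time-dependent exposure. *Statist. Med.*, 38, 4390–4403.

Thomas, L. E., Yang, S., Wojdyla, D. and Schaubel, D. E. (2020) Matching with time-dependent treatments: a review and look forward. *Statist. Med.*, 39, 2350–2370.

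Witsenhausen, H. S. (1975) On sequences of pairs of dependent random variables. *SIAM J. Appl. Math.*, 28, 100–113.

Wu, E. et al. (2025) Target trial emulation without matching: a more efficient approach for evaluating vaccine effectiveness using observational data. arXiv:2504.17104.

Ye, T. and Shao, J. (2020) Robust tests for treatment effect in survival analysis under covariate-adaptive randomization. *J. R. Statist. Soc. B*, 82, 1301–1323.
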